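\documentclass[10pt, leqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bb}{\mathbin{\boxplus\boxplus}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\title[Conditional positivity and the bi-free L\'{e}vy-Hin\v{c}in formula]{Conditional positivity and the bi-free L\'{e}vy-Hin\v{c}in formula without compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Huang, and Mingo showed that a compactly supported planar probability measure is bi-freely infinitely divisible exactly when its bi-free cumulants are conditionally positive semi-definite and conditionally bounded. In this paper, we prove that conditional positive semi-definiteness alone characterizes infinite divisibility for every measure which is determined by its moments and for which one of the two coordinates is essentially self-adjoint on the polynomials. Neither hypothesis can be omitted. In contrast with the free case, there is a determinate measure with conditionally positive semi-definite cumulants which has no convolution root of any order. We also give positivity criteria valid for all determinate measures and for all Borel probability measures.
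\end{abstract}

\maketitle

\section{Introduction}

Infinite divisibility with respect to the free convolution $\boxplus$ can be recognized in two ways. The analytic way is the free L\'{e}vy-Hin\v{c}in formula, an integral representation of the $\mathcal{R}$-transform which applies to all Borel probability measures on $\RR$ \cite{BV93}. The algebraic way is the conditional positive semi-definiteness of the free cumulants \cite[Theorem 13.16]{NS06}, a family of polynomial inequalities between the moments. The second criterion is usually stated for compactly supported measures, but it extends to every measure determined by its moments. Indeed, Hamburger's theorem turns the cumulants into a L\'{e}vy measure, and the resulting infinitely divisible law has the prescribed moments.

Voiculescu's bi-free probability theory \cite{V14, V16} provides a convolution $\bb$ of planar probability measures. Its infinitely divisible distributions were first described by Gu, Huang, and Mingo \cite[Theorem 3.10]{GHM16}. For compactly supported measures, they proved that $\bb$-infinite divisibility is equivalent both to a L\'{e}vy-Hin\v{c}in representation and to the conditional positive semi-definiteness and conditional boundedness of the bi-free cumulants. Gao \cite{G16} treated bounded pairs which need not commute. The L\'{e}vy-Hin\v{c}in representation was extended to arbitrary planar measures by Huang and Wang \cite{HW16} and by Hasebe, Huang, and Wang \cite{HHW18}. To our knowledge, the cumulant criterion for measures has remained confined to compact supports, to which conditional boundedness restricts it.

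The free case suggests that a planar measure determined by its moments should be $\bb$-infinitely divisible as soon as its cumulants are conditionally positive semi-definite. The obstacle is that Hamburger's theorem fails in two variables (see \cite{S17}), so positivity no longer produces a L\'{e}vy measure. We settle the question as follows. The statement is true if multiplication by at least one of the two coordinates is essentially self-adjoint on the polynomials (Theorem \ref{main}). This covers all strongly determinate measures in the sense of Fuglede \cite{F83}, and all determinate measures with one marginal satisfying Carleman's condition. Without the additional hypothesis the statement is false, even if both marginals are determinate and $\boxplus$-infinitely divisible (Theorem \ref{counter}). We also show that larger families of test functions restore the criterion. Non-negative polynomials suffice for all determinate measures, and squares of bounded rational functions suffice for all measures.

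The last two criteria are reductions to classical representation theorems, and most of the work concerns the first. When the moments grow slowly, so do the cumulants, and one can appeal to the existence theorems of Devinatz \cite{D57} and Nussbaum \cite{N65}. Our hypothesis involves no rate of growth. We use instead an unbounded version of the Fock space model of \cite{GHM16}, together with an identity which transfers commutation relations from the Fock space to the one-particle space. The counterexample rests on a determinate planar measure for which the polynomials are not dense in $L^2$. Such measures were first found by Berg and Thill \cite{BT91}; see also \cite{S91}. We give a different construction, since we must also control the determinacy of the associated $\boxplus$-infinitely divisible laws.

Section 2 collects the facts we need about transforms, cumulants, and moment problems. The characterizations of infinite divisibility are proved in Section 3, and the counterexample is constructed in Section 4.

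\section{Preliminaries}

\subsection{Bi-free $\mathcal{R}$-transforms and infinite divisibility}

Points of $\RR^2$ are written $\mathbf{x} = (s, t)$, and inner products are linear in the first variable. Let $\mu$ be a Borel probability measure on $\RR^2$ with marginals $\mu^{(1)}$ and $\mu^{(2)}$. Denote by $\cR_j$ the free $\mathcal{R}$-transform of $\mu^{(j)}$, and put $K_j(z) = \cR_j(z) + 1/z$. The bi-free $\mathcal{R}$-transform of $\mu$ is
$$\cR_\mu(z, w) = 1 + z\cR_1(z) + w\cR_2(w) - \frac{zw}{G_\mu(K_1(z), K_2(w))},\qquad G_\mu(z, w) = \int\frac{d\mu(s, t)}{(z - s)(w - t)}.$$
It is analytic on $\Delta \times \Delta$, where $\Delta = \{z : |\Re z| < |\Im z| < \delta\}$ for some $\delta > 0$. We set $\cR_\mu(z, 0) = z\cR_1(z)$, $\cR_\mu(0, w) = w\cR_2(w)$, and $\cR_\mu(0, 0) = 0$. These are the limits of $\cR_\mu$ as one or both variables tend to $0$ in $\Delta$.

The function $\cR_\mu$ determines $\mu$, and weak convergence of probability measures implies pointwise convergence of their transforms on a common domain \cite[Section 2]{HW16}. The operation $\bb$ extends to a weakly continuous operation on all Borel probability measures on $\RR^2$, with $\cR_{\mu \bb \nu} = \cR_\mu + \cR_\nu$ and $(\mu \bb \nu)^{(j)} = \mu^{(j)} \boxplus \nu^{(j)}$ \cite[Section 2]{HHW18}. We call $\nu$ an \textit{$n$-th root} of $\mu$ if $\nu^{\bb n} = \mu$. A measure with roots of all orders is \textit{$\bb$-infinitely divisible}.

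A \textit{triplet} $(\gamma, A, \tau)$ consists of a vector $\gamma \in \RR^2$, a real positive semi-definite $2 \times 2$ matrix $A$, and a positive measure $\tau$ on $\RR^2 \setminus \{0\}$ which integrates $\min\{1, |\mathbf{x}|^2\}$. For a triplet and a bounded smooth function $p$, put
\begin{equation}\label{generator}
\mathcal{L}p = \gamma\cdot\nabla p(0) + \frac{1}{2}\tr\big(A\nabla^2p(0)\big) + \int\left[p(\mathbf{x}) - p(0) - \frac{\mathbf{x}\cdot\nabla p(0)}{1 + |\mathbf{x}|^2}\right]d\tau(\mathbf{x}).
\end{equation}
Let $e_{z, w}(s, t) = (1 - zs)^{-1}(1 - wt)^{-1}$. The following is the bi-free L\'{e}vy-Hin\v{c}in formula of \cite{HW16}, in the form given in \cite[Theorem 3.1]{HHW18}.

\begin{thm}\label{LH}
A Borel probability measure $\mu$ on $\RR^2$ is $\bb$-infinitely divisible if and only if
\begin{equation}\label{LHformula}
\cR_\mu(z, w) = \mathcal{L}e_{z, w},\qquad z, w \in \Delta,
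\end{equation}
for some triplet. Every triplet arises from such a measure.
\end{thm}

If $\int|\mathbf{x}|^2\,d\tau < \infty$, then \eqref{LHformula} takes the form found in \cite{GHM16}:
\begin{equation}\label{GHMform}
\cR_\mu(z, w) = \gamma_1'z + \gamma_2'w + \int\frac{z^2\,d\rho_1}{1 - zs} + \int\frac{w^2\,d\rho_2}{1 - wt} + \int\frac{zw\,d\rho}{(1 - zs)(1 - wt)}.
\end{equation}
Here $\gamma' \in \RR^2$, $\rho_1 = A_{11}\delta_0 + s^2\tau$, $\rho_2 = A_{22}\delta_0 + t^2\tau$, and $\rho = A_{12}\delta_0 + st\,\tau$.

\subsection{Bi-free cumulants}

Let $\mathcal{M}_\infty$ be the set of planar probability measures all of whose moments $M_{m, n} = \int s^mt^n\,d\mu$ are finite. The bi-free cumulants $\kappa_{m, n} = \kappa_{m, n}^\mu$, $m + n \geq 1$, of $\mu \in \mathcal{M}_\infty$ are determined by Voiculescu's identity of formal power series \cite{V16}
\begin{equation}\label{formal}
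\sum_{m, n \geq 0}\frac{M_{m, n}}{K_1(z)^{m + 1}K_2(w)^{n + 1}} = \frac{zw}{1 - \sum_{m, n \geq 1}\kappa_{m, n}z^mw^n},
\end{equation}
where now $zK_1(z) = 1 + \sum_{m \geq 1}\kappa_{m, 0}z^m$ and $wK_2(w) = 1 + \sum_{n \geq 1}\kappa_{0, n}w^n$. The moments and the cumulants up to a given order are universal real polynomials in each other. If $\mu$ has compact support, the cumulants are the Taylor coefficients of $\cR_\mu$. We regard $\kappa$ as the linear functional on $\CC[s, t]$ with $\kappa(1) = 0$ and $\kappa(s^mt^n) = \kappa_{m, n}$, and we write $\CC_0[s, t]$ for the polynomials vanishing at the origin.

\begin{defn}
The sequence $\kappa$ is \textit{conditionally positive semi-definite} if $\kappa(|p|^2) \geq 0$ for all $p \in \CC_0[s, t]$. It is of \textit{L\'{e}vy type} if there are $A$ and $\tau$ as above, with $\int|\mathbf{x}|^k\,d\tau < \infty$ for all $k \geq 2$, such that
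\begin{equation}\label{levytype}
\kappa(p) = \frac{1}{2}\tr\big(A\nabla^2p(0)\big) + \int p\,d\tau
\end{equation}
for every polynomial $p$ without constant and linear terms.
\end{defn}

\begin{lem}\label{cumulants}
\begin{enumerate}[$(1)$]
\item If $\mu, \nu \in \mathcal{M}_\infty$, then $\mu \bb \nu \in \mathcal{M}_\infty$ and $\kappa^{\mu \bb \nu} = \kappa^\mu + \kappa^\nu$.

\item The $\bb$-infinitely divisible measure with triplet $(\gamma, A, \tau)$ belongs to $\mathcal{M}_\infty$ if and only if $\int|\mathbf{x}|^k\,d\tau < \infty$ for all $k \geq 2$. Its cumulants are then given by \eqref{levytype} and $(\kappa_{1, 0}, \kappa_{0, 1}) = \gamma'$. In particular, every real sequence of L\'{e}vy type is the cumulant sequence of a $\bb$-infinitely divisible measure.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the cumulants of measures $\mu_N \in \mathcal{M}_\infty$ converge. Then so do the moments. Hence the sequence is tight and, by uniform integrability, each weak limit point belongs to $\mathcal{M}_\infty$ and has the limiting cumulants. Assertion (1) follows by applying this to $\mu_N \bb \nu_N$, where $\mu_N$ and $\nu_N$ are the normalized restrictions of $\mu$ and $\nu$ to $[-N, N]^2$.

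For (2), we use two results of \cite{BG06}. A $\boxplus$-infinitely divisible law has a finite moment of a given even order exactly when its L\'{e}vy measure does, and a measure whose free $\mathcal{R}$-transform is analytic at $0$ has compact support. The first result, applied to the marginals, shows that the condition on $\tau$ is necessary. If the condition holds, restrict $\tau$ to $[-N, N]^2$ in \eqref{GHMform}. This gives compactly supported measures $\mu_N$ whose cumulants converge to the stated values. Since $\cR_{\mu_N} \to \cR_\mu$, their only weak limit point is $\mu$.
\end{proof}

\subsection{Determinate moment sequences}

A probability measure with finite moments is \textit{determinate} if no other positive measure has the same moments. A measure $\nu$ on $\RR$ is determinate if and only if
\begin{equation}\label{riesz}
\inf\left\{\int|q|^2\,d\nu : q \in \CC[s],\ q(i) = 1\right\} = 0,
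\end{equation}
and the polynomials are then dense in $L^2(\nu)$. Every indeterminate moment sequence on $\RR$ has an \textit{N-extremal} representing measure $\nu$, which has infinitely many atoms and for which the polynomials are dense in $L^2(\nu)$. These classical facts can be found in \cite{S17}.

For $\mu \in \mathcal{M}_\infty$, let $\mathcal{P}$ be the closure of $\CC[s, t]$ in $L^2(\mu)$. The \textit{coordinate operators} $X_1$ and $X_2$ are the operators of multiplication by $s$ and $t$ in $\mathcal{P}$, with domain $\CC[s, t]$. Thus $X_1$ is essentially self-adjoint if and only if $(z - s)\CC[s, t]$ is dense in $\mathcal{P}$ for one, and then for every, non-real $z$. The measure is \textit{strongly determinate} if both coordinate operators are essentially self-adjoint. Strongly determinate measures are determinate \cite{F83}. The next lemma is essentially contained in \cite{P82, F83}.

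\begin{lem}\label{determinacy}
Let $\mu \in \mathcal{M}_\infty$.
\begin{enumerate}[$(1)$]
\item If both marginals are determinate, then $\mu$ is determinate and $\CC[s, t]$ is dense in $L^r(\mu)$ for $1 \leq r < 2$.

\item If, for some $r > 2$, the polynomials are dense in $L^r(\mu)$ or in $L^r(\mu^{(j)})$, then $X_j$ is essentially self-adjoint.
\end{enumerate}
\end{lem}

\begin{proof}
For bounded Borel functions $g_1(s), g_2(t)$ and polynomials $p_1(s), p_2(t)$, we have
$$\|g_1g_2 - p_1p_2\|_r \leq \|g_2\|_\infty\|g_1 - p_1\|_2 + \|p_1\|_{2r/(2 - r)}\|g_2 - p_2\|_2.$$
The right-hand side depends only on the marginals, and it can be made small by choosing first $p_1$ and then $p_2$. Both claims in (1) follow. For (2), take $j = 1$ and choose polynomials $q_n \to (i - s)^{-1}$ in $L^r(\mu)$. By H\"{o}lder's inequality, $(i - s)q_np \to p$ in $L^2(\mu)$ for every polynomial $p$.
\end{proof}

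\section{Characterizations of bi-free infinitely divisible distributions}

\subsection{Unbounded operators on full Fock spaces}

In this subsection we fix $\mu \in \mathcal{M}_\infty$ such that $\kappa = \kappa^\mu$ is conditionally positive semi-definite. We begin with the construction of \cite{GHM16}, whose operators are now unbounded.

Let $\mathcal{D}$ be the quotient of $\CC_0[s, t]$ by the null space of the form $\langle p, q\rangle = \kappa(p\overline{q})$, and let $\mathcal{H}$ be its completion. We use the same symbol for a polynomial and its class. By the Cauchy-Schwarz inequality, multiplication by $s$ and by $t$ preserves the null space. We obtain commuting symmetric operators $T_1, T_2 : \mathcal{D} \to \mathcal{D}$. The vectors $f = s$ and $g = t$ satisfy
\begin{equation}\label{cocycle}
T_1g = T_2f\qquad\text{and}\qquad\langle f, g\rangle \in \RR.
\end{equation}

Let $\mathcal{F} = \CC\Omega \oplus \bigoplus_{n \geq 1}\mathcal{H}^{\otimes n}$, and let $\mathcal{F}_0$ be the linear span of $\Omega$ and the elementary tensors with factors in $\mathcal{D}$. Denote by $\ell(h)$ and $r(h)$ the left and right creation operators. The gauge operators $\Lambda_\ell(T_1)$ and $\Lambda_r(T_2)$ annihilate $\Omega$ and act on the first and on the last tensor factor, respectively. Define symmetric operators $a, b : \mathcal{F}_0 \to \mathcal{F}_0$ by
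$$a = \ell(f) + \ell(f)^* + \Lambda_\ell(T_1) + \kappa_{1, 0},\qquad b = r(g) + r(g)^* + \Lambda_r(T_2) + \kappa_{0, 1}.$$

\begin{lem}\label{model}
The operators $a$ and $b$ commute, and $\langle p(a, b)\Omega, q(a, b)\Omega\rangle = \int p\overline{q}\,d\mu$ for all $p, q \in \CC[s, t]$.
\end{lem}

\begin{proof}
The commutator $[a, b]$ vanishes on tensors of length at least two. Moreover, for $x \in \mathcal{D}$,
$$[a, b]\Omega = (\langle g, f\rangle - \langle f, g\rangle)\Omega + T_1g - T_2f,\qquad [a, b]x = [T_1, T_2]x + \langle x, T_2f - T_1g\rangle\Omega.$$
Both vectors are zero by \eqref{cocycle}.

Consider the formal series $h = \sum_{j \geq 1}z^js^j$ and $\Phi = \Omega + \sum_{n \geq 1}h^{\otimes n}$. Since $f + T_1h = h/z$, we have $a\Phi = (\Phi - \Omega)/z + (\kappa_{1, 0} + \langle h, f\rangle)\Phi$. This says that $(K_1(z) - a)\Phi = \Omega/z$, and therefore
$$\sum_{m \geq 0}K_1(z)^{-m - 1}a^m\Omega = z\Phi.$$
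The same computation applies to $b$, with $\sum_{j \geq 1}w^jt^j$ in place of $h$. Taking the inner product of the two identities coefficientwise, we find that the numbers $\langle a^m\Omega, b^n\Omega\rangle$ satisfy \eqref{formal}. They are therefore the moments of $\mu$.
\end{proof}

The operator $T_1$ commutes with the conjugation $p \mapsto \overline{p}$, so it has a self-adjoint extension in $\mathcal{H}$. Fix one such extension $T$. Let $\Lambda$ be the self-adjoint operator $0 \oplus (T \otimes 1)$ on $\mathcal{F} = \CC\Omega \oplus (\mathcal{H} \otimes \mathcal{F})$. Then
$$\tilde{a} = \ell(f) + \ell(f)^* + \Lambda + \kappa_{1, 0}$$
is a self-adjoint extension of $a$. For non-real $u$, put $Q_u = (u - T)^{-1}$ and $h_u = Q_uf$, and consider the commutator form
$$C_u(x, y) = \langle Q_uT_2x, y\rangle - \langle Q_ux, T_2y\rangle,\qquad x, y \in \mathcal{D}.$$
If $|\Im u| > \|f\|$, then $\|h_{\bar{u}}\| < 1$, and the bounded operator $W_u = (1 - \ell(h_{\bar{u}})^*)^{-1}$ maps $\mathcal{F}_0$ into itself. For $\xi \in \mathcal{F}_0$, write $W_u\xi = c\Omega + x + (\text{longer tensors})$ with $x \in \mathcal{D}$, and define
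$$\pi_u\xi = x + \frac{c}{u}f \in \mathcal{D}.$$
The next identity is the main tool of this section. The factorization with which its proof begins is in the spirit of Haagerup's approach to the $\mathcal{R}$-transform \cite{H97}.

\begin{prop}\label{commutator}
Let $|\Im u| > \|f\|$ and $z = u + \kappa_{1, 0} + \langle h_u, f\rangle$. Then $z \notin \RR$, and for all $\xi, \eta \in \mathcal{F}_0$,
\begin{equation}\label{transfer}
\langle(z - \tilde{a})^{-1}b\xi, \eta\rangle - \langle(z - \tilde{a})^{-1}\xi, b\eta\rangle = C_u(\pi_u\xi, \pi_{\bar{u}}\eta).
\end{equation}
\end{prop}

\begin{proof}
We have $\Im z = (1 - \|h_u\|^2)\Im u \neq 0$. The operator $\ell(h_u)$ maps $\mathcal{F}$ into the domain of $\Lambda$, and $(u - \Lambda)\ell(h_u) = \ell(f)$. On that domain, $\ell(h_{\bar{u}})^*(u - \Lambda) = \ell(f)^*$. Since $\ell(h_{\bar{u}})^*\ell(f) = \langle h_u, f\rangle$, we get
$$z - \tilde{a} = (1 - \ell(h_{\bar{u}})^*)(u - \Lambda)(1 - \ell(h_u)).$$
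Hence $(z - \tilde{a})^{-1} = W_{\bar{u}}^*\widehat{Q}W_u$, where $\widehat{Q} = (u - \Lambda)^{-1}$.

Write $\alpha = W_u\xi = c\Omega + x + \cdots$ and $\beta = W_{\bar{u}}\eta = d\Omega + y + \cdots$. For $k \in \mathcal{H}$, the commutator $[\ell(k)^*, b]$ sends $\Omega$ to $\langle g, k\rangle\Omega$, sends $x$ to $\langle T_2x, k\rangle\Omega$, and annihilates longer tensors. As $[W_u, b] = W_u[\ell(h_{\bar{u}})^*, b]W_u$ and $W_u\Omega = \Omega$, it follows that
$$W_ub\xi = b\alpha + \langle cg + T_2x, h_{\bar{u}}\rangle\Omega,\qquad W_{\bar{u}}b\eta = b\beta + \langle dg + T_2y, h_u\rangle\Omega.$$
The left-hand side of \eqref{transfer} is therefore
\begin{equation}\label{expand}
\langle\widehat{Q}b\alpha, \beta\rangle - \langle\widehat{Q}\alpha, b\beta\rangle + \frac{\bar{d}}{u}\langle Q_u(cg + T_2x), f\rangle - \frac{c}{u}\langle Q_uf, dg + T_2y\rangle.
\end{equation}
The operator $\widehat{Q}$ acts on the first tensor factor, so only tensors of length at most one contribute to the difference of the first two terms. That difference equals
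$$C_u(x, y) + c\langle(Q_u - u^{-1})g, y\rangle - \bar{d}\langle(Q_u - u^{-1})x, g\rangle,$$
the three summands coming from $\Lambda_r(T_2)$, $r(g)$, and $r(g)^*$. By $uQ_u - 1 = TQ_u$ and \eqref{cocycle}, it can be rewritten as
$$C_u(x, y) + \frac{c}{u}\langle Q_uT_2f, y\rangle - \frac{\bar{d}}{u}\langle Q_ux, T_2f\rangle.$$
The same relations give $C_u(f, f) = u(\langle Q_ug, f\rangle - \langle Q_uf, g\rangle)$. Thus \eqref{expand} equals
$$C_u(x, y) + \frac{c}{u}C_u(f, y) + \frac{\bar{d}}{u}C_u(x, f) + \frac{c\bar{d}}{u^2}C_u(f, f) = C_u\Big(x + \frac{c}{u}f,\ y + \frac{d}{\bar{u}}f\Big).\qedhere$$
\end{proof}

\begin{prop}\label{levy}
If one of the coordinate operators of $\mu$ is essentially self-adjoint, then $\kappa$ is of L\'{e}vy type.
\end{prop}

\begin{proof}
Since \eqref{formal} is symmetric in the two coordinates, we may assume that $X_1$ is essentially self-adjoint. Let $u$ and $z$ be as in Proposition \ref{commutator}. For all polynomials $p$ and $q$,
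$$\langle(z - \tilde{a})^{-1}p(a, b)\Omega, q(a, b)\Omega\rangle = \int\frac{p\overline{q}}{z - s}\,d\mu.$$
Indeed, by Lemma \ref{model}, this holds for $p$ in the dense subspace $(z - s)\CC[s, t]$ of $\mathcal{P}$, and both sides are continuous in $p$ for the norm of $L^2(\mu)$. In particular, $\langle(z - \tilde{a})^{-1}b^m\Omega, b^n\Omega\rangle$ depends only on $m + n$. Proposition \ref{commutator} now gives
\begin{equation}\label{vanish}
C_u(\pi_ub^m\Omega, \pi_{\bar{u}}b^n\Omega) = 0,\qquad m, n \geq 0.
\end{equation}

We claim that $C_u = 0$. For $n \geq 1$, the vector $b^n\Omega - t^n$ is a linear combination of $\Omega$, of the vectors $t^j$ with $1 \leq j < n$, and of tensors $t^{j_1} \otimes \cdots \otimes t^{j_k}$ with $k \geq 2$ and positive exponents of sum at most $n$. Since $\ell(h_{\bar{u}})^*$ only removes tensor factors, $\pi_ub^n\Omega - t^n$ lies in the span of $s, t, \dots, t^{n - 1}$. Also, $\pi_u\Omega = s/u$. The same is true for $\bar{u}$, so \eqref{vanish} shows that $C_u$ vanishes on $\mathcal{E} \times \mathcal{E}$, where $\mathcal{E} = \mathrm{span}\{s, t, t^2, \dots\}$. Because $T_2$ is symmetric and commutes with $T_1$ on $\mathcal{D}$, we also have
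$$C_u((u - T_1)x, y) = C_u(x, (\bar{u} - T_1)y) = 0,\qquad x, y \in \mathcal{D}.$$
Finally, $\mathcal{D} = \mathcal{E} + (u - T_1)\mathcal{D} = \mathcal{E} + (\bar{u} - T_1)\mathcal{D}$, as one sees by lowering the power of $s$ in each monomial. This proves the claim.

Let $E$ be the spectral measure of $T$. By analytic continuation, $C_u = 0$ for all non-real $u$. The Stieltjes inversion formula gives
\begin{equation}\label{weak}
\langle E(B)T_2x, y\rangle = \langle E(B)x, T_2y\rangle
\end{equation}
for all $x, y \in \mathcal{D}$ and all Borel sets $B$.

A standard argument now yields commuting self-adjoint extensions. By \eqref{weak} and the density of $\mathcal{D}$, the formula
$$S\Big(\sum_jE(B_j)x_j\Big) = \sum_jE(B_j)T_2x_j,\qquad x_j \in \mathcal{D},$$
where the sums are finite, defines a symmetric extension $S$ of $T_2$ which commutes with every $E(B)$. Its deficiency spaces $\mathcal{N}_\pm$ are therefore invariant under $E$. The deficiency spaces of $S \oplus (-S)$ are $\mathcal{N}_+ \oplus \mathcal{N}_-$ and $\mathcal{N}_- \oplus \mathcal{N}_+$. The flip of $\mathcal{H} \oplus \mathcal{H}$ interchanges them and commutes with $E \oplus E$. Extending the Cayley transform of $S \oplus (-S)$ by the flip, we obtain a self-adjoint extension which commutes with $E \oplus E$. Let $\mathbf{E}$ be the joint spectral measure of $T \oplus T$ and this extension, and identify $\mathcal{H}$ with $\mathcal{H} \oplus 0$.

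Put $\rho_1 = \langle\mathbf{E}(\cdot)f, f\rangle$, $\rho_2 = \langle\mathbf{E}(\cdot)g, g\rangle$, and $\rho = \langle\mathbf{E}(\cdot)f, g\rangle$. Since $\mathcal{D}$ is invariant under $T_1$ and $T_2$, these measures have finite moments, and
$$\kappa_{m + 2, n} = \int s^mt^n\,d\rho_1,\qquad\kappa_{m, n + 2} = \int s^mt^n\,d\rho_2,\qquad\kappa_{m + 1, n + 1} = \int s^mt^n\,d\rho.$$
By \eqref{cocycle}, $t\rho_1 = s\rho$ and $s\rho_2 = t\rho$. Hence the positive measure $\tau = (\rho_1 + \rho_2)/(s^2 + t^2)$ on $\RR^2 \setminus \{0\}$ satisfies $s^2\tau = \rho_1$, $t^2\tau = \rho_2$, and $st\,\tau = \rho$ on that set. Let $A$ be the Gram matrix of $\mathbf{E}(\{0\})f$ and $\mathbf{E}(\{0\})g$. It is real because $\rho(\{0\}) = \kappa_{1, 1} - \int st\,d\tau$. With these $A$ and $\tau$, \eqref{levytype} holds.
\end{proof}

\subsection{Positivity criteria and L\'{e}vy-Hin\v{c}in representations}

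For a compactly supported measure, the cumulant functional sends the derivatives of $e_{z, w}$ at $z = w = 0$ to the corresponding derivatives of $\cR_\mu$. Moving the base point gives a substitute which exists for every $\mu$.

Fix $\epsilon > 0$ with $i\epsilon \in \Delta$. Let $\mathcal{A}_\epsilon$ be the algebra of Laurent polynomials in
$$U_1 = \frac{1 + i\epsilon s}{1 - i\epsilon s}\qquad\text{and}\qquad U_2 = \frac{1 + i\epsilon t}{1 - i\epsilon t}.$$
By partial fractions, $\mathcal{A}_\epsilon$ has a basis consisting of the functions $\partial_z^m\partial_w^ne_{z, w}$ with $z, w \in \{0, \pm i\epsilon\}$, where $m = 0$ if $z = 0$ and $n = 0$ if $w = 0$. Define a linear functional $\kappa_\epsilon^\mu$ on this basis by
$$\kappa_\epsilon^\mu(\partial_z^m\partial_w^ne_{z, w}) = \partial_z^m\partial_w^n\cR_\mu(z, w).$$

\begin{thm}\label{main}
For every Borel probability measure $\mu$ on $\RR^2$, the following statements are equivalent.
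\begin{enumerate}[$(1)$]
\item The measure $\mu$ has $\bb$-roots of all orders.

\item The transform $\cR_\mu$ has a L\'{e}vy-Hin\v{c}in representation \eqref{LHformula}.

\item We have $\kappa_\epsilon^\mu(|p|^2) \geq 0$ for every $p \in \mathcal{A}_\epsilon$ with $p(0) = 0$.
\end{enumerate}
If $\mu \in \mathcal{M}_\infty$ is determinate, they are also equivalent to the following.
\begin{enumerate}[$(1)$]
\setcounter{enumi}{3}
\item We have $\kappa^\mu(p) \geq 0$ for every non-negative polynomial $p$ with $p(0) = 0$.
\end{enumerate}
If, in addition, one of the coordinate operators of $\mu$ is essentially self-adjoint, they are also equivalent to the following.
\begin{enumerate}[$(1)$]
\setcounter{enumi}{4}
\item The bi-free cumulants of $\mu$ are conditionally positive semi-definite.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{LH}. Suppose that (2) holds. Then \eqref{LHformula} persists for $z = 0$ or $w = 0$, and differentiation under the integral sign gives $\kappa_\epsilon^\mu = \mathcal{L}$ on $\mathcal{A}_\epsilon$. If $p(0) = 0$, then
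$$\mathcal{L}(|p|^2) = \langle A\nabla p(0), \nabla p(0)\rangle + \int|p|^2\,d\tau \geq 0,$$
so (3) holds.

Suppose that (3) holds. Since $\cR_\mu(\bar{z}, \bar{w}) = \overline{\cR_\mu(z, w)}$, the function $\psi(n) = \kappa_\epsilon^\mu(U_1^{n_1}U_2^{n_2})$ on $\mathbb{Z}^2$ is Hermitian. It vanishes at $0$, and it is conditionally positive definite by (3). The classical L\'{e}vy-Hin\v{c}in theorem for such functions \cite[Chapter 4]{BCR84} states that
$$\psi(n) = i\,c\cdot n - n\cdot Bn + \int_{(-\pi, \pi]^2 \setminus \{0\}}\big(e^{in\cdot\theta} - 1 - in_1\sin\theta_1 - in_2\sin\theta_2\big)\,d\tau(\theta),$$
where $c \in \RR^2$, $B$ is real and positive semi-definite, and $\tau$ is a positive measure integrating $|\theta|^2$. Substitute $\epsilon s = \tan(\theta_1/2)$ and $\epsilon t = \tan(\theta_2/2)$, so that $U_j = e^{i\theta_j}$. Absorbing the change of the compensating term into $\gamma$, we obtain $\kappa_\epsilon^\mu = \mathcal{L}$ on $\mathcal{A}_\epsilon$, with $\mathcal{L}$ of the form \eqref{generator}. The only difference is that $\tau$ now lives on $(\RR \cup \{\infty\})^2 \setminus \{0\}$, the compensating term being zero at infinite points.

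The analytic functions $\mathcal{L}e_{z, w}$ and $\cR_\mu(z, w)$ have the same Taylor series at one point of each component of $\Delta \times \Delta$, so they coincide there. Likewise, $\mathcal{L}e_{z, 0} = z\cR_1(z)$ on $\Delta$. As $y \to 0^+$, we have $iy\cR_1(iy) \to 0$, while dominated convergence gives $\mathcal{L}e_{iy, 0} \to -\tau(\{s = \infty\})$. Hence $\tau(\{s = \infty\}) = 0$, and similarly $\tau(\{t = \infty\}) = 0$. This proves (2).

Now let $\mu \in \mathcal{M}_\infty$. A non-negative polynomial vanishing at the origin has no linear terms, so (1) implies (4) by Lemma \ref{cumulants}. Clearly (4) implies (5). If $\mu$ is determinate and $\kappa^\mu$ is of L\'{e}vy type, then $\mu$ coincides with the infinitely divisible measure provided by Lemma \ref{cumulants}. The last assertion of the theorem therefore follows from Proposition \ref{levy}.

It remains to show that (4) forces $\kappa^\mu$ to be of L\'{e}vy type. For a real polynomial $p$ without constant and linear terms, $\hat{p}(r, \omega) = p(r\omega)/r^2$ is a continuous function on $Y = [0, \infty) \times S^1$. These functions form a vector space which contains $1, r^2, r^4, \dots$ and whose elements have polynomial growth in $r$. It is thus an adapted space. By Choquet's theorem \cite[Chapter 1]{S17}, every positive linear functional on it is integration against a positive Radon measure. By (4), there is consequently such a measure $m$ with $\kappa^\mu(p) = \int_Y\hat{p}\,dm$. Let $A = \int_{\{r = 0\}}\omega\omega^{T}dm$, and let $\tau$ be the image of $r^{-2}m|_{\{r > 0\}}$ under $(r, \omega) \mapsto r\omega$. Then \eqref{levytype} holds.
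\end{proof}

\begin{cor}\label{sufficient}
Suppose that $\mu \in \mathcal{M}_\infty$ satisfies one of the following conditions:
\begin{enumerate}[$(1)$]
\item $\mu$ is strongly determinate;

\item the polynomials are dense in $L^r(\mu)$ for some $r > 2$;

\item $\sum_{n \geq 1}M_{2n, 0}^{-1/(2n)} = \infty$, and either $\mu$ or $\mu^{(2)}$ is determinate.
\end{enumerate}
Then $\mu$ is $\bb$-infinitely divisible if and only if $\kappa^\mu$ is conditionally positive semi-definite, and in that case $\cR_\mu$ has the form \eqref{GHMform}.
\end{cor}

\begin{proof}
Carleman's condition in (3) implies that $\mu^{(1)}$ is determinate and that the polynomials are dense in $L^r(\mu^{(1)})$ for all $r < \infty$ \cite{dJ03}. In each case, Lemma \ref{determinacy} and the remarks preceding it show that the last part of Theorem \ref{main} applies.
\end{proof}

Compactly supported measures satisfy all three conditions. In particular, conditional boundedness can be deleted from \cite[Theorem 3.10]{GHM16}.

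\begin{exmp}\label{indeterminate}
Determinacy cannot be omitted from Theorem \ref{main}. Let $\sigma \neq \sigma'$ be probability measures on $\RR$ with the same moments. The compound free Poisson laws with rate $1$ and jump distributions $\sigma$ and $\sigma'$ are distinct and have the same moments. Let $\nu$ be an N-extremal measure with these moments. A $\boxplus$-infinitely divisible law has at most one atom \cite{BV93}, so $\mu = \delta_0 \times \nu$ is not $\bb$-infinitely divisible. However, $X_1 = 0$ is self-adjoint, and $\mu$ satisfies (4) and (5) because it has the cumulants of an infinitely divisible measure.

The polynomials are dense in $L^2(\mu)$, so the range $r > 2$ in Corollary \ref{sufficient} is optimal. Moreover, the free moment-cumulant formula and H\"{o}lder's inequality give $\int t^n\,d\nu \leq 4^n\int t^n\,d\sigma$ for even $n$. Up to an exponential factor, then, the criterion fails under every growth restriction which allows an indeterminate measure on $\RR$.
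\end{exmp}

\section{A determinate measure without convolution roots}

In this section we show that the hypothesis on the coordinate operators cannot be omitted either. The example will have a representation \eqref{GHMform} in which $\tau$ has a negative atom, too small to be detected by squares of polynomials. Signed L\'{e}vy measures on the line are studied in \cite{HMSU}.

\subsection{Rare large jumps}

To obtain determinate marginals, we must preserve polynomials which nearly attain the infimum \eqref{riesz} while we add distant atoms to a L\'{e}vy measure. The following lemma bounds the cost in degree.

\begin{lem}\label{jumps}
Let $\nu$ be a compactly supported $\boxplus$-infinitely divisible law, let $N, k \geq 1$ be integers, and let $q$ be a non-zero polynomial. Suppose that $\varepsilon = \varepsilon(R) > 0$ satisfies
$$\varepsilon R^2 \to 0\qquad\text{and}\qquad\varepsilon^{k + 1}R^{2\deg q} \to 0\qquad\text{as } R \to \infty.$$
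Let $\nu_R$ be the free convolution of $\nu$ and the compound free Poisson law with L\'{e}vy measure $\varepsilon\sum_{l = 1}^N\delta_{lR}$. Then there are polynomials $q_R$ of degree $\deg q + kN$ such that
$$q_R(i) \to q(i)\qquad\text{and}\qquad\limsup_{R \to \infty}\int|q_R|^2\,d\nu_R \leq \int|q|^2\,d\nu.$$
\end{lem}

\begin{proof}
Write $\phi(u) = \cR_\nu(1/u) = \gamma + \int(u - s)^{-1}d\rho(s)$, where $\rho$ is a finite positive measure with compact support. The corresponding function $\phi_R$ for $\nu_R$ has the parameters
$$\gamma_R = \gamma + \varepsilon\sum_{l = 1}^NlR,\qquad\rho_R = \rho + \varepsilon\sum_{l = 1}^N(lR)^2\delta_{lR}.$$
For $\Im z > 0$, the number $u = 1/G_{\nu_R}(z)$ satisfies $u + \phi_R(u) = z$ \cite{BV93}. Taking imaginary parts gives
\begin{equation}\label{imaginary}
\int\frac{d\rho_R(s)}{|u - s|^2} = 1 - \frac{\Im z}{\Im u} \leq 1.
\end{equation}
By the Cauchy-Schwarz inequality, $|u - z| \leq |\gamma_R| + \rho_R(\RR)^{1/2} \leq C$, where $C$ does not depend on large $R$. Choose $M > C$ so large that $\int|u - s|^{-2}d\rho(s) \leq 1/2$ whenever $|u| \geq M - C$.

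The function $G_{\nu_R}$ is bounded for $|z| > M$. On $\{|x| > M\}$, the measure $\nu_R$ therefore has the density $\Im u/(\pi|u|^2)$, where $u$ is now the boundary value at $x$, which exists almost everywhere. Consider such a point $x$ with $\Im u > 0$. There $x = u + \phi_R(u)$, and the integral in \eqref{imaginary} equals $1$. Hence
$$\frac{1}{2} \leq \varepsilon\sum_{l = 1}^N\frac{(lR)^2}{|u - lR|^2} \leq 1.$$
The lower bound shows that $u = lR + O(R\sqrt{\varepsilon})$ for some $l$. The upper bound shows that $\phi_R(u) - \phi(u) = O(R\sqrt{\varepsilon})$. Since $\phi'$ is bounded near infinity, we obtain
$$x = c_l + O(R\sqrt{\varepsilon}),\qquad\text{where } c_l = lR + \phi(lR) = lR + O(1).$$
The density at $x$ is $O(\sqrt{\varepsilon}/R)$. Thus the part of $\nu_R$ outside $[-M, M]$ lies within $O(R\sqrt{\varepsilon})$ of $\{c_1, \dots, c_N\}$ and has mass $O(\varepsilon)$.

Put $q_R(x) = q(x)\prod_{l = 1}^N(1 - x/c_l)^k$. By the above,
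$$\int_{|x| > M}|q_R|^2\,d\nu_R = O(R^{2\deg q}\varepsilon^{k + 1}) \to 0.$$
Moreover, $q_R \to q$ uniformly on compact subsets of $\CC$. Finally, $\nu_R \to \nu$ weakly, since the mean and variance of the Poisson factor tend to zero. The lemma follows.
\end{proof}

\subsection{Construction of the measure}

By a theorem of Bercovici and Voiculescu \cite{BV95}, there is a disc centred at $0$ with the following property. Every analytic function on the disc which is real on the real axis and uniformly close enough to the identity is the free $\mathcal{R}$-transform of a compactly supported probability measure. For large $v$, this applies to $z - \frac{1}{4}v^{-1/2}(1 - v^{-1/2}z)^{-1}$. Fix such a $v$. After a dilation, we obtain a compactly supported probability measure $\sigma$ on $\RR$ with
$$\cR_\sigma(z) = vz - \frac{1}{4(1 - z)}.$$

Let $P = (1, 0)$ and $\tau_0 = \delta_{(1, 1)} + \delta_{(2, 0)} + \delta_{(2, 1)}$. For a finite measure $\tau \geq \tau_0$ on $\RR^2 \setminus \{0, P\}$, let $\mu[\tau]$ be the bi-free convolution of $\sigma \times \delta_0$ and the infinitely divisible law with transform $\int(e_{z, w} - 1)\,d\tau$. It is a probability measure, and
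\begin{equation}\label{signed}
\cR_{\mu[\tau]}(z, w) = vz^2 + \int(e_{z, w} - 1)\,d\big(\tau - \tfrac{1}{4}\delta_P\big).
\end{equation}
Both marginals of $\tau - \frac{1}{4}\delta_P$ are positive measures. Hence both marginals of $\mu[\tau]$ are $\boxplus$-infinitely divisible, and they have compact support if $\tau$ does.

\begin{defn}
A \textit{configuration} $(\tau, \lambda, d_1, d_2)$ consists of a finitely supported measure $\tau \geq \tau_0$ on $\RR^2 \setminus \{0, P\}$, a real signed measure $\lambda$, and positive integers $d_1, d_2$ such that:
\begin{enumerate}[(a)]
\item $\lambda = \delta_P + \varphi\tau$ for a function $\varphi$ with $\int\varphi^2\,d\tau < 4$;

\item both marginals of $\lambda$ are zero;

\item $\int s^mt^n\,d\lambda = 0$ whenever $m/d_1 + n/d_2 \leq 1$.
\end{enumerate}
\end{defn}

For example, $(\tau_0, \lambda_0, 1, 1)$ is a configuration if $\lambda_0 = (\delta_1 - \delta_2) \times (\delta_0 - \delta_1)$.

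\begin{lem}\label{extend}
Let $(\tau, \lambda, d_1, d_2)$ be a configuration and let $\eta > 0$. There exist a configuration $(\tau', \lambda', d_1', d_2)$ with $\tau' \geq \tau$ and $d_1' > d_1$, and a polynomial $q$ of degree at most $d_1'$, such that
$$\int(1 + s^{2d_1} + t^{2d_2})\,d(\tau' - \tau) < \eta\qquad\text{and}\qquad\int|q|^2\,d\mu[\tau']^{(1)} < \eta|q(i)|^2.$$
The same holds with the two coordinates interchanged.
\end{lem}

\begin{proof}
Call a polynomial $q$ \textit{good} for $\tau$ if $\int|q|^2\,d\mu[\tau]^{(1)} < \eta|q(i)|^2$. Since $\mu[\tau]^{(1)}$ has compact support, a good polynomial $q$ exists by \eqref{riesz}. Choose $k \geq 1$ with $\deg q \leq (k + 1)d_1$. We shall construct a configuration $(\tau', \lambda', d_1', d_2)$ with $\tau' \geq \tau$ and $d_1' > d_1$, for which $\int(1 + s^{2d_1} + t^{2d_2})\,d(\tau' - \tau)$ is as small as we please, and which has a good polynomial of degree at most $kd_1'$. Performing this step $k$ times proves the first assertion. The second is proved in the same way.

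Choose a multiple $N$ of $d_2$ with $N > d_1$ and $N/d_2 \geq \deg q$, and put $d_1' = N + N/d_2$. Since Vandermonde matrices are invertible, there are signed measures $\alpha_m$ on $\{1, \dots, N\}$ and $\beta_n$ on $\{1, \dots, d_2 + 1\}$ such that
$$\int s^{m'}d\alpha_m = \delta_{mm'}\quad(0 \leq m, m' < N),\qquad\int t^{n'}d\beta_n = \delta_{nn'}\quad(0 \leq n, n' \leq d_2).$$
Let $D_R(s, t) = (Rs, R^{d_1/d_2}t)$, and let $\Gamma$ be the image under $D_R$ of $\{1, \dots, N\} \times \{1, \dots, d_2 + 1\}$. For large $R$, this grid avoids $P$ and the support of $\tau$. With $c_{m, n} = \int s^mt^n\,d\lambda$, define
$$\lambda^* = -\sum_{m = 0}^{N - 1}\sum_{n = 0}^{d_2}c_{m, n}R^{-m - nd_1/d_2}(D_R)_*(\alpha_m \times \beta_n),\qquad\tau^* = R^{-2d_1 - 1/d_2}\sum_{\mathbf{x} \in \Gamma}\delta_{\mathbf{x}}.$$
Set $\lambda' = \lambda + \lambda^*$ and $\tau' = \tau + \tau^*$. We let $R \to \infty$ with everything else fixed.

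By (c), $c_{m, n} \neq 0$ implies $m + nd_1/d_2 \geq d_1 + 1/d_2$. The total variation of $\lambda^*$ is therefore $O(R^{-d_1 - 1/d_2})$, and
$$\sum_{\mathbf{x} \in \Gamma}\frac{\lambda^*(\{\mathbf{x}\})^2}{\tau^*(\{\mathbf{x}\})} = O(R^{-1/d_2}),\qquad\int(1 + s^{2d_1} + t^{2d_2})\,d\tau^* = O(R^{-1/d_2}).$$
For large $R$, this gives (a) and the required smallness of $\tau' - \tau$.

By (b), $c_{m, 0} = c_{0, n} = 0$. As $\alpha_m$ and $\beta_n$ have total mass zero for $m, n \geq 1$, both marginals of $\lambda^*$ vanish. Thus $\lambda'$ satisfies (b).

By construction, $\lambda'$ annihilates $s^mt^n$ for $m < N$ and $n \leq d_2$. Suppose that $m/d_1' + n/d_2 \leq 1$. If $n = 0$, then $\int s^m\,d\lambda' = 0$ by (b). Otherwise $1 \leq n \leq d_2$ and
$$m \leq d_1'(1 - 1/d_2) = N(1 - 1/d_2^2) < N.$$
Hence $\lambda'$ satisfies (c) with $d_1'$ in place of $d_1$.

Finally, apply Lemma \ref{jumps} to $\nu = \mu[\tau]^{(1)}$ with $\varepsilon = (d_2 + 1)R^{-2d_1 - 1/d_2}$, so that $\nu_R = \mu[\tau']^{(1)}$. Its hypotheses hold because $d_1 \geq 1$ and $\deg q \leq (k + 1)d_1$. For large $R$, the polynomial $q_R$ is good for $\tau'$, and its degree is at most $N/d_2 + kN \leq kd_1'$.
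\end{proof}

\begin{thm}\label{counter}
There is a measure $\mu \in \mathcal{M}_\infty$ with the following properties.
\begin{enumerate}[$(1)$]
\item Both marginals of $\mu$ are determinate. Consequently, $\mu$ is determinate and the polynomials are dense in $L^r(\mu)$ for $1 \leq r < 2$.

\item The bi-free cumulants of $\mu$ are conditionally positive semi-definite.

\item Both marginals of $\mu$ are $\boxplus$-infinitely divisible, and $\cR_\mu$ extends analytically to $(\CC \setminus \RR)^2$.

\item The measure $\mu$ has no $n$-th root for any $n \geq 2$.
\end{enumerate}
\end{thm}

\begin{proof}
Starting from $(\tau_0, \lambda_0, 1, 1)$, apply Lemma \ref{extend} alternately to the first and the second coordinate, with $\eta = \eta_n \leq 2^{-n}$ at the $n$-th stage. This produces configurations $(\tau_n, \lambda_n, d_{1, n}, d_{2, n})$ and polynomials $q_n$. The inequality
\begin{equation}\label{witness}
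\int|q_n|^2\,d\mu[\tau]^{(j)} < \eta_n|q_n(i)|^2
\end{equation}
holds for $\tau = \tau_n$, where $j$ is the coordinate treated at stage $n$. Since $\deg q_n \leq d_{j, n}$, its left-hand side is a polynomial in the moments of order at most $2d_{j, n}$ of the $j$-th marginal of $\tau$. At a later stage $n'$, each of these moments changes by less than $\eta_{n'}$. We may therefore choose each $\eta_{n'}$ so small that the finitely many inequalities \eqref{witness} obtained earlier remain true for $\tau = \tau_{n'}$.

Let $\tau$ be the increasing limit of the measures $\tau_n$. Since $d_{1, n}, d_{2, n} \to \infty$ and $\sum\eta_n < \infty$, the measure $\tau$ is finite and has moments of all orders. Also, $\tau(\{P\}) = 0$. By Lemma \ref{cumulants}, $\nu = \mu[\tau]$ belongs to $\mathcal{M}_\infty$, and its moments are the limits of those of $\mu[\tau_n]$. Thus \eqref{witness} holds for $\tau$ and all $n$, with $\leq$ in place of $<$. By \eqref{riesz}, both marginals of $\nu$ are determinate. In view of Lemma \ref{determinacy} and \eqref{signed}, $\nu$ has properties (1) and (3).

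Let $p \in \CC_0[s, t]$. By (c), we have $\int p\,d\lambda_n = 0$ for large $n$. Condition (a) and the Cauchy-Schwarz inequality then give $|p(P)|^2 \leq 4\int|p|^2\,d\tau$. Hence, by Lemma \ref{cumulants},
$$\kappa^\nu(|p|^2) = v|\partial_sp(0)|^2 + \int|p|^2\,d\tau - \frac{1}{4}|p(P)|^2 \geq 0.$$
So $\nu$ has property (2).

Suppose that $\nu$ were $\bb$-infinitely divisible, with L\'{e}vy measure $\tilde{\tau}$. By Lemma \ref{cumulants}, $\cR_\nu$ would have the form \eqref{GHMform}. Finite signed measures on $\RR$ and on $\RR^2$ are determined by their Cauchy transforms. Comparison with \eqref{signed}, first for $w = 0$ and then for the mixed term, would give
$$\tilde{\tau}(\{1\} \times \RR) = \tau(\{1\} \times \RR) - \frac{1}{4}\qquad\text{and}\qquad\tilde{\tau} = \tau\ \text{ on } \{st \neq 0\}.$$
These relations force $\tilde{\tau}(\{P\}) = -1/4$, which is impossible.

It follows that $\nu$ has an $n$-th root $\nu_n$ for only finitely many $n$. Otherwise, fix $m$ and consider the measures $\nu_n^{\bb\lfloor n/m\rfloor}$. Their marginals are free convolution powers of $\nu^{(1)}$ and $\nu^{(2)}$ with exponents tending to $1/m$, so they form a tight family. Any weak limit point has transform $\cR_\nu/m$ and is an $m$-th root of $\nu$. This would make $\nu$ infinitely divisible.

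Let $n \geq 1$ be the largest integer for which $\nu$ has an $n$-th root, and let $\mu$ be that root. Then (4) holds. Since $\cR_\mu = \cR_\nu/n$, so does (3). The marginals of $\mu$ have L\'{e}vy measures with finite moments, so $\mu \in \mathcal{M}_\infty$. Lemma \ref{cumulants} gives $\kappa^\mu = \kappa^\nu/n$, which proves (2). Finally, if a probability measure $\omega$ on $\RR$ has the moments of $\mu^{(j)}$, then $\omega^{\boxplus n}$ has the moments of $\nu^{(j)}$ and so equals $\nu^{(j)}$. Comparing free $\mathcal{R}$-transforms gives $\omega = \mu^{(j)}$. This proves (1).
\end{proof}

\begin{rmk}
By Theorem \ref{main}, neither coordinate operator of this measure is essentially self-adjoint, and $\kappa^\mu(p) < 0$ for some non-negative polynomial $p$ vanishing at the origin. Together, Example \ref{indeterminate} and Theorem \ref{counter} show that neither of the two hypotheses in Theorem \ref{main} can be removed. We have not decided whether the second one can be weakened to the density of the polynomials in $L^2(\mu)$.
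\end{rmk}

\end{document}
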